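\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\vB}{\mathcal B}
\newcommand{\vC}{\mathcal C}
\newcommand{\vE}{\mathcal E}
\newcommand{\vG}{\mathcal G}
\newcommand{\vL}{\mathcal L}
\newcommand{\vW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title[Optimal radiation condition bounds]{Optimal radiation condition bounds for $1$-body Stark operators}
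\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of weights $f^\beta$ in the radiation condition bounds for a one-body Stark Hamiltonian, where $f$ is the parabolic escape function. The potentials are those of Adachi--Itakura--Ito--Skibsted \cite{AIIS1}. They have a $C^1$ part of sub-linear growth and a rough short-range part, both controlled by an exponent $\sigma>0$. For this class the bounds were known for $\beta<\min\{1/2,\sigma\}$. We prove the main bound for all $\beta\le\min\{4,\sigma\}$, endpoints included and uniformly in the complex spectral parameter, and we show that no choice of phase gives more. The exact ranges for the two transversal bounds are also found. The proof rests on a Darboux transformation in parabolic coordinates.
\end{abstract}

\allowdisplaybreaks
\maketitle
\tableofcontents

\section{Introduction}

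This paper concerns the behaviour at spatial infinity of the resolvent of a one-body Stark Hamiltonian in dimension $d\ge2$. We write points as $(x,y)\in\R\times\R^{d-1}$ with $y=(y_2,\dots,y_d)$, and study
$$H=H_0+q,\qquad H_0=\tfrac12p^2-x;\quad p=-\ii\partial .$$
The real potential $q$ may be rough, and it may grow sub-linearly.

Radiation condition bounds measure how fast $R(z)\psi=(H-z)^{-1}\psi$ becomes purely outgoing or incoming. The rate is expressed by a weight $f^\beta$, where $f\approx(r+x)^{1/2}$ and $r=|(x,y)|$. Our main results give the exact set of admissible $\beta$ for the class of potentials introduced by Adachi, Itakura, Ito and Skibsted \cite{AIIS1}. They are stated in Section~\ref{sec:results}. Classical references for the spectral theory of $H$ are \cite{AH,He,Ya}.

Using the commutator scheme of \cite{IS1}, the paper \cite{AIIS1} proves Rellich's theorem and LAP (\emph{Limiting Absorption Principle}) bounds in sharp form. Its radiation condition bounds, however, require $\beta<\min\{1/2,\sigma\}$, where $\sigma>0$ is the decay rate of $q$ relative to the field, and its authors point out that this is not optimal. The strongest later result known to us is in their sequel \cite{AIIS2}. There $q$ is short-range and $C^1$ outside a compact set, with decay corresponding to $3<\sigma\le4$, and at real energies the range $\beta<\sigma$ is reached. The authors state, without proof, their belief that these improved bounds are optimal. See \cite{AIIS2,IS2} for the associated stationary scattering theory.

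We obtain the range $0\le\beta\le\min\{4,\sigma\}$ for every $\sigma>0$ and for real and complex energies, with no assumption beyond those of \cite{AIIS1}. We also show that this range cannot be enlarged, even if the phase in the radiation condition is an arbitrary function adapted to $q$. In particular the belief expressed in \cite{AIIS2} is correct.

In parabolic coordinates the leading part of $H-z$ factorizes as $(D+b)(D-b)$, where $D-b$ is the radiation operator. Exchanging the two factors is the classical Darboux transformation, cf.\ \cite{De}. Here it produces the same operator plus an absorbing potential $-4\ii f$, and the current identity for the transformed solution gives all exponents below $4$. In effect this is a commutator argument with a second order operator. That idea is due to \cite{AIIS2,IS3}; see \cite{HS} for earlier strong radiation bounds without a field. The Darboux form is what lets us treat growing and non-differentiable potentials. The endpoint $\beta=4$ needs a further argument, which combines duality with local smoothing across the outgoing beam. The LAP of \cite{AIIS1} is used as an input throughout.

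Section~\ref{sec:coord} reduces the problem to an operator-valued ordinary differential equation. The bounds are proved in Section~\ref{sec:bounds}, and their optimality in Section~\ref{sec:opt}.

\section{Setting and results}\label{sec:results}

We use the framework of \cite{AIIS1}. Fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi(s)=1$ for $s\le1$ and $\chi(s)=0$ for $s\ge2$. The \emph{escape function} is
$$f=\chi(r+x)+\bigl[1-\chi(r+x)\bigr](r+x)^{1/2}.$$
For integers $n\ge0$ let $F_n$ be the characteristic function of $\{2^n\le f<2^{n+1}\}$, and let $\chi_n=\chi(f/2^n)$. The \emph{Besov spaces} $\vB$ and $\vB^*$ are defined by the norms
$$\|\psi\|_\vB=\sum_n2^{n/2}\|F_n\psi\|_{L^2},\qquad
\|\psi\|_{\vB^*}=\sup_n2^{-n/2}\|F_n\psi\|_{L^2},$$
and $\vB_0^*$ consists of those $\psi\in\vB^*$ for which $2^{-n/2}\|F_n\psi\|_{L^2}\to0$. We put $L^2_s=f^{-s}L^2$. Inner products are linear in the second entry.

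\begin{cond}\label{cond}
The potential is a sum $q=q_1+q_2+q_3$ of real measurable functions, and the following hold for some $\sigma,C>0$.
\begin{enumerate}
\item $q_1\in C^1(\R^d)$, $|q_1|\le Cf^{-\sigma}r$ and $|\partial f|\,|\partial q_1|\le Cf^{-1-\sigma}$.
\item $|q_2|\le Cf^{-1-\sigma}$.
\item $q_3$ has compact support and defines a compact operator $H^2\to L^2$.
\item $-x+q\to\infty$ as $x\to-\infty$, uniformly on each set where $f$ is bounded.
\item For $\lambda\in\R$, an $L^2_{\rm loc}$ solution of $(H-\lambda)\phi=0$ which vanishes on a non-empty open set vanishes identically.
\end{enumerate}
\end{cond}

\begin{remark*}
This is \cite[Condition~2.9]{AIIS1}, the hypothesis of the radiation condition bounds there. That condition has two exponents $\rho,\tilde\rho$ and implies ours with $\sigma=\min\{\rho,\tilde\rho\}$. Conversely, ours implies it with $\rho=\tilde\rho=\sigma$. If $\partial^\alpha q=O(r^{-m-|\alpha|})$ at infinity for $|\alpha|\le1$, with $m>-1$, one can take $\sigma=2+2m$. For instance, the Coulomb potential in dimension $d\ge3$ has $\sigma=4$.
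\end{remark*}

Under Condition~\ref{cond} the operator $H$ is essentially self-adjoint on $\Cc(\R^d)$. For a compact interval $I$ let $I_\pm=\{z\mid\Re z\in I,\ 0<\pm\Im z<1\}$. Set
$$\widetilde p=|\partial f|p,\quad p^f=(\partial f)\cdot p,\quad A=\Re p^f,\quad
\ell_{jk}=|\partial f|^2\delta_{jk}-(\partial_jf)(\partial_kf).$$
Our \emph{phase} does not depend on $q$. It is
\begin{equation}\label{eq:a}
a=(1-\chi_1)\frac{f^2+z\pm\ii f^{-1}}{2r}\quad\text{for }z\in\overline{I_\pm}.
\end{equation}
The three \emph{radiation observables} are
$$\Gamma_1=(1-x/r)^{1/2},\qquad\Gamma_2=\ell^{1/2}p,\qquad\Gamma_4=A\mp a .$$
The labels come from classical mechanics: along a generic free orbit $f\sim t$, and $\Gamma_k$ decays like $t^{-k}$.

We quote the following facts.

\begin{thm}[{\cite[Theorem~2.7, Corollaries~2.12 and 2.14]{AIIS1}}]\label{thm:known}
Suppose Condition~\ref{cond} holds, and let $I$ be a compact interval.
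\begin{enumerate}
\item Uniformly in $z\in I_\pm$ and $\psi\in\vB$, the function $\phi=R(z)\psi$ obeys
$$\|\phi\|_{\vB^*}+\|\widetilde p\phi\|_{\vB^*}+\|\Gamma_1\phi\|_{L^2_{-1/2}}+\|\Gamma_2\phi\|_{L^2_{-1/2}}\le C\|\psi\|_\vB .$$
\item For $s>1/2$ the operators $R(z)$ and $\widetilde pR(z)$ converge in $\vL(L^2_s,L^2_{-s})$ as $I_\pm\ni z\to\lambda\in I$. The limits $R(\lambda\pm\ii0)$ and $\widetilde pR(\lambda\pm\ii0)$ lie in $\vL(\vB,\vB^*)$.
\item If $\lambda\in\R$, $\phi\in\vB^*$, $(H-\lambda)\phi=\psi\in\vB$ and $(A-1)\phi\in\vB_0^*$, then $\phi=R(\lambda+\ii0)\psi$.
\end{enumerate}
\end{thm}

The phase used in \cite{AIIS1} equals $1+O(f^{-\min\{2,\sigma\}})$, which is why it can be replaced by $1$ in (3).

Our first theorem gives the \emph{radiation condition bounds}.

\begin{thm}\label{thm:main}
Suppose Condition~\ref{cond} holds, and let $I$ be a compact interval. Let $k\in\{1,2,4\}$ and
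$$0\le\beta\le\min\{k,\sigma\},$$
excluding only the two cases $\beta=k=\sigma=1$ and $\beta=k=\sigma=2$. Then there is $C>0$ such that
\begin{equation}\label{eq:main}
\|f^\beta\Gamma_kR(z)\psi\|_{\vB^*}\le C\|f^\beta\psi\|_\vB
\end{equation}
for all $\psi\in f^{-\beta}\vB$, all $z\in I_\pm$ and all $z=\lambda\pm\ii0$ with $\lambda\in I$. If $0<\beta<\min\{k,\sigma\}$, the left-hand side can be replaced by $\sum_n2^{-n/2}\|F_nf^\beta\Gamma_kR(z)\psi\|_{L^2}$, and hence by $\|f^\beta\Gamma_kR(z)\psi\|_{L^2_{-1/2}}$.
\end{thm}

The second theorem shows that \eqref{eq:main} fails for every other $\beta\ge0$, and that the $L^2_{-1/2}$-version fails at $\beta=\min\{k,\sigma\}$.

\begin{thm}\label{thm:opt}
Let $d\ge2$ and $\sigma>0$.
\begin{enumerate}
\item For $k=1,2$ there are a smooth $q$ obeying Condition~\ref{cond} with exponent $\sigma$, and $\lambda\in\R$, $\psi\in\Cc(\R^d)$, $c>0$, such that for large $n$
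$$2^{-n/2}\bigl\|F_nf^{\min\{k,\sigma\}}\Gamma_kR(\lambda+\ii0)\psi\bigr\|_{L^2}\ge
\begin{cases}c&\text{if }\sigma\ne k,\\ cn&\text{if }\sigma=k.\end{cases}$$
\item There is a smooth real $q$ with $|q|\le Cf^{-1-\sigma}$ and the following property. For every measurable function $\tilde a\colon\R^d\to\mathbb C$ there is $\psi\in\Cc(\R^d)$ with
$$f^{\min\{4,\sigma\}}(A-\tilde a)R(0+\ii0)\psi\notin\vB_0^* .$$
For $\sigma\ge4$ one can take $q=0$.
\end{enumerate}
\end{thm}

\begin{remarks*}
(1) Optimality refers to the whole class with a given $\sigma$. An individual potential may of course satisfy better bounds.

(2) We have
\begin{equation}\label{eq:a-1}
|a-1|\le C(\Gamma_1^2+f^{-2}).
\end{equation}
Hence \cite[Theorem~2.10]{AIIS1} holds as stated there, with its own phase, when $\min\{1/2,\rho,\tilde\rho\}$ is replaced by $\min\{1,\rho,\tilde\rho\}$. To go further one has to separate the three observables, as we do.

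(3) The improved phase of \cite{AIIS1,AIIS2} has the term $\pm\frac\ii4fr^{-2}$ in place of our $\pm\ii(2rf)^{-1}$. The difference is $O(f^{-3}\Gamma_1^2)$, so Theorem~\ref{thm:main} holds for that phase as well.

(4) In our normalization, \cite[Proposition~2.7 and Remarks~2.8]{AIIS2} give $\beta<k\sigma/4$ for $\Gamma_k$ at real energies, when $q_2=0$ and $\sigma=3+\delta\le4$. They also bound products of radiation observables, which we do not discuss. For $3<\sigma\le4$ the potential of Theorem~\ref{thm:opt}(2) belongs to the class of \cite{AIIS2}. Thus the restriction $s<1+\delta$ in \cite[Proposition~2.7]{AIIS2} is necessary for every $\delta\in(0,1]$.
\end{remarks*}

As an application we improve the H\"older exponent in the LAP, which in \cite[Corollary~2.12]{AIIS1} is below $\min\{1/2,\sigma\}$.

\begin{corollary}\label{cor}
Suppose Condition~\ref{cond} holds. Let $I$ be a compact interval, and let $\epsilon\in(0,1)$ with $\epsilon\le\sigma$. Then for $z_1,z_2\in I_+$, or for $z_1,z_2\in I_-$,
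$$\bigl\|f^{-\epsilon}\bigl(R(z_1)-R(z_2)\bigr)f^{-\epsilon}\bigr\|_{\vL(\vB,\vB^*)}\le C|z_1-z_2|^\epsilon .$$
\end{corollary}

\section{Parabolic coordinates}\label{sec:coord}

This section prepares the proofs. By complex conjugation it suffices to treat the upper sign, and we write $\lambda=\Re z$. Replacing $\sigma$ by $\min\{\sigma,4\}$ does not change Theorem~\ref{thm:main}, so in this section and the next we assume $\sigma\le4$.

\subsection{Factorization}

On $\{f>\sqrt2\}$ we use the coordinates $f$ and $g=(g_2,\dots,g_d)=y/f$, cf.\ \cite{Ti,AIIS2}. Then
$$2x=f^2-g^2,\qquad2r=f^2+g^2,\qquad\mathrm dx\dd y=2rf^{d-2}\dd f\dd g,$$
and the Euclidean metric is $2r\dd f^2+f^2|\mathrm dg|^2+(g\cdot\mathrm dg)^2$. Primes denote derivatives in $f$, and $D=-\ii\partial/\partial f$, $\nabla=\nabla_g$. Let
\begin{gather*}
K=-\Delta_g+|g|^4,\qquad L=-\sum_{i<j}(g_i\partial_{g_j}-g_j\partial_{g_i})^2,\\
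N=K+f^{-2}L=-\nabla\cdot\vG\nabla+|g|^4;\quad\vG_{ij}=\delta_{ij}+f^{-2}(g^2\delta_{ij}-g_ig_j).
\end{gather*}
The operator $L$ is non-negative and commutes with $\Delta_g$ and $g^2$.

Write $\hat\phi=f^{(d-2)/2}\phi$. Off the support of $q_3$, the equation $(H-z)\phi=\psi$ reads $(P+4rq_2)\hat\phi=4r\hat\psi$, where
$$P=D^2+N+U,\qquad U=-f^4-2z(f^2+g^2)+c_df^{-2}+V,\qquad V=4rq_1,$$
and $c_d=(d-2)(d-4)/4$. Put $b=f^2+z+\ii f^{-1}$. For $f\ge4$ we have
\begin{equation}\label{eq:Gammas}
|\Gamma_1\phi|=r^{-1/2}|g\phi|,\quad|\Gamma_2\phi|=(2r)^{-1}|\vG^{1/2}\nabla\phi|,\quad
\widehat{\Gamma_4\phi}=(2r)^{-1}(D-b)\hat\phi .
\end{equation}
Since $(D\pm b)(D\mp b)=D^2-b^2\pm\ii b'$, we can factorize
\begin{equation}\label{eq:fact}
P=(D+b)(D-b)+N-2zg^2+W;\quad W=V+z^2+2\ii zf^{-1}+(c_d-2)f^{-2}.
\end{equation}
On $\{f\ge4,\ |g|\le5f\}$ the functions $r$ and $f^2$ are comparable, and Condition~\ref{cond}(1) gives
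\begin{equation}\label{eq:W}
|V|+|W|+f|W'|+f|\nabla V|\le Cf^{4-\sigma}.
\end{equation}

Suppose $Pu=\Psi$, and let $w=(D-b)u$. Applying $D-b$ to this equation and using \eqref{eq:fact}, we obtain the \emph{Darboux transformed equation}
\begin{equation}\label{eq:darboux}
(P-2\ii b')w+2\ii f^{-3}Lu=(D-b)\Psi+\ii W'u .
\end{equation}
Note that $\Im U\le0$ and $\Im(-2\ii b')=-4f$.

\subsection{Reduction to a cone}

Let $f_0\ge16$ be so large that $q_3=0$ and $|\lambda|\le f^2/2$ for $f\ge f_0/4$ and $\lambda\in I$. It will be enlarged finitely many times, depending on the exponents in use. Put
\begin{gather*}
\kappa=\chi\bigl(|g|/(2f)\bigr)\bigl(1-\chi(f/f_0)\bigr),\\
\vC=\{f\ge f_0,\ |g|\le4f\},\qquad\Omega=\{f\le2f_0\}\cup\{|g|\ge2f\}.
\end{gather*}
Thus $\kappa$ is supported in $\vC$ and equals $1$ off $\Omega$. For large $f$ the set $\Omega$ is classically forbidden.

\begin{lemma}\label{lem:forb}
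Let $0\le\beta\le4$. Uniformly in $z\in I_+$ and $z=\lambda+\ii0$, $\lambda\in I$, the function $\phi=R(z)\psi$ obeys
$$\sum_n2^{(\beta-1/2)n}\bigl\|F_n1_\Omega(|\phi|+|\widetilde p\phi|)\bigr\|_{L^2}+\|f^\beta[H,\kappa]\phi\|_\vB\le C\|f^\beta\psi\|_\vB .$$
\end{lemma}

\begin{proof}
Since $|[H,\kappa]\phi|\le Cf^{-1}1_\Omega(|\phi|+|\widetilde p\phi|)$, it suffices to bound the sum. By Theorem~\ref{thm:known} we need only consider large $T=2^n$. For real cut-offs $\zeta$ we have
\begin{equation}\label{eq:cacc}
\tfrac12\|p\zeta\phi\|_{L^2}^2+\langle\zeta\phi,(-x+q-\lambda)\zeta\phi\rangle_{L^2}
=\tfrac12\|(\partial\zeta)\phi\|_{L^2}^2+\Re\langle\zeta\phi,\zeta\psi\rangle_{L^2}.
\end{equation}
Let $S_j=\{2^{-j}T\le f\le2^{j+1}T,\ |g|\ge(2-j/4)f\}$ for $j=0,1,2$. On $S_2$ we have $-x\ge r/3$, so $-x+q-\lambda\ge r/4\ge cT^2$.

For $j=0,1$ take for $\zeta$ a function of $f/T$ and $x/r$ which equals $1$ on $S_j$ and is supported in $S_{j+1}$. Then $|\partial\zeta|\le CT^{-2}$. We insert a further factor $\chi(r/R)$ and let $R\to\infty$. Then \eqref{eq:cacc} yields
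$$\|\phi\|_{L^2(S_j)}+T^{-1}\|p\phi\|_{L^2(S_j)}\le CT^{-2}\|\psi\|_{L^2(S_{j+1})}+CT^{-3}\|\phi\|_{L^2(S_{j+1})}.$$
Combining $j=0$ and $j=1$, we bound the $n$-th term of the sum by
$$CT^{\beta-5/2}\|\psi\|_{L^2(S_2)}+CT^{\beta-6}\|\phi\|_{\vB^*}.$$
Summation completes the proof.
\end{proof}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to $L^2(\R^{d-1}_g)$. For a function $v$ of $f$ with values in this space, or with scalar values, let
$$[v]_n=\Bigl(2^{-n}\int_{2^n}^{2^{n+1}}\|v\|^2\dd f\Bigr)^{1/2}.$$
We write $v\in X^s$ if $\sup_n2^{-sn}[v]_n\le C$, and $v\in Y^s$ if $\sum_n2^{-sn}[v]_n\le C$. Here $C$ must be independent of $z$ and of the normalized $\psi$ below. If $\varphi$ is supported in $\{f\ge4,\ |g|\le5f\}$, then
\begin{equation}\label{eq:norms}
\|F_n\varphi\|_{L^2}\asymp2^{3n/2}[\hat\varphi]_n .
\end{equation}

Let $0<\beta\le4$, and let $\psi\in L^2$ be compactly supported with $\|f^\beta\psi\|_\vB\le1$. Put
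$$\phi=R(z)\psi,\quad u=\kappa\hat\phi,\quad w=(D-b)u,\quad\Psi=Pu,\quad
h=\bigl(\|\nabla u\|^2+\|g^2u\|^2\bigr)^{1/2},$$
so that $h^2=\langle u,Ku\rangle$. By Theorem~\ref{thm:known}, Lemma~\ref{lem:forb} and \eqref{eq:norms},
\begin{equation}\label{eq:data}
u\in X^{-1},\quad Du\in X^1,\quad\Psi=\Psi_0-4rq_2u,\quad\Psi_0\in Y^{-\beta},\quad4rq_2u\in X^{-\sigma}.
\end{equation}
In particular $\Psi\in X^{-\beta}$ if $\beta\le\sigma$, and $\Psi\in Y^{-\beta}$ if $\beta<\sigma$.

Since $|\Gamma_k\phi|\le C(|\phi|+|\widetilde p\phi|)$, Lemma~\ref{lem:forb} takes care of $\Omega$. Thus by \eqref{eq:Gammas} the bound \eqref{eq:main} follows from
\begin{equation}\label{eq:goal}
gu\in X^{-\beta}\ \ (k=1),\qquad h\in X^{1-\beta}\ \ (k=2),\qquad w\in X^{1-\beta}\ \ (k=4).
\end{equation}

We finally check that no boundary terms arise at infinity when $\Im z>0$. Let $t_n=\sum_{j\ge n}\|F_j\phi\|_{L^2}^2$ with $n$ large. The imaginary part of $\langle(1-\chi_n)\phi,(H-z)\phi\rangle_{L^2}=0$ gives
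$$(\Im z)t_{n+1}\le C2^{-n}\|F_n\phi\|_{L^2}\|F_n\widetilde p\phi\|_{L^2}\le C2^{-n}t_{n-1}.$$
The last step uses \eqref{eq:cacc} with $\zeta=r^{-1/2}(\chi_{n+1}-\chi_{n-1})$. Hence $t_n$ decays faster than any power of $2^{-n}$. By interior elliptic estimates, the derivatives of $u$ of order at most two are square integrable against any power of $f$. In the corresponding norms $u$ is a limit of functions in $\Cc(\vC')$, where $\vC'=\{f>f_0/2,\ |g|<5f\}$. We may therefore carry out the integrations by parts below for such functions.

\section{Radiation condition bounds}\label{sec:bounds}

We prove \eqref{eq:goal} in Subsections~\ref{subsec:key}--\ref{subsec:end}, always with $z\in I_+$ and the notation above. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced in Subsection~\ref{subsec:proof}.

\subsection{Key bounds}\label{subsec:key}

For a weight $\mu=\mu(f)>0$ write $\langle v_1,v_2\rangle_\mu=\int\mu\langle v_1,v_2\rangle\dd f$, and let $\|\cdot\|_\mu$ be the associated norm.

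\begin{lemma}\label{lem:key}
Let $\delta\in(0,2]$ and $\tau\in\{0,3/2\}$, and let $f_0$ be sufficiently large. Uniformly in all locally Lipschitz weights $\mu>0$ for which $\alpha=3+f\mu'/\mu$ satisfies $|\alpha-\tau|\le4-\delta$,
\begin{equation}\label{eq:key}
\|f^2w\|_\mu+\|Dw\|_\mu+\|f^{-2}Lu\|_\mu\le C\bigl(\|f^3\Psi\|_\mu+\|f^{4-\sigma}u\|_\mu+\tau\|Ku\|_\mu\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u\in\Cc(\vC')$, with $w=(D-b)u$ and $\Psi=Pu$. Let $E$ be the left-hand side of \eqref{eq:key}, and let $M$ be the bracket on the right. Errors will be bounded by multiples of
$$Q=E\bigl(f_0^{-\min\{2,\sigma\}}E+M\bigr).$$
All constants in this proof are independent of $f_0$.

\smallskip\noindent\emph{Step 1.}
Pair \eqref{eq:darboux} with $f^3\mu w$ and take imaginary parts. The operator $N$ drops out, and $(f^3\mu)'=\alpha f^2\mu$ gives
$$\Im\langle f^3w,D^2w\rangle_\mu=\Re\langle\alpha f^2w,Dw\rangle_\mu .$$
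After $D-b$ is moved to the other factor, the right-hand side of \eqref{eq:darboux} contributes at most $CEM$ by \eqref{eq:W}. Since $\Im(U-2\ii b')\le-4f$, we obtain
\begin{equation}\label{eq:s1}
4\|f^2w\|_\mu^2-\Re\langle\alpha f^2w,Dw\rangle_\mu-2\Re\langle w,Lu\rangle_\mu\le CQ .
\end{equation}

\smallskip\noindent\emph{Step 2.}
Pair \eqref{eq:darboux} with $\mu w$ and take real parts. We have $N\ge0$, and on $\vC'$
$$\Re(U-2\ii b')=-f^4+O(f^{4-\min\{2,\sigma\}}).$$
The terms containing $\mu'$ and $f^{-3}Lu$ are $O(f_0^{-3}E^2)$. Hence
\begin{equation}\label{eq:s2}
\|Dw\|_\mu^2\le\|f^2w\|_\mu^2+CQ .
\end{equation}

\smallskip\noindent\emph{Step 3.}
We show that the last term on the left of \eqref{eq:s1} has a good sign. By \eqref{eq:fact},
$$-2(f^2+\lambda)w=(D-\bar b)w+f^{-2}Lu+(K-2zg^2+\lambda^2)u+(W-\lambda^2)u-\Psi .$$
Pair this with $\nu Lu$, where $\nu=\mu/(2f^2+2\lambda)$. Since $L$ commutes with $D-b$,
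$$\langle Lu,(D-\bar b)w\rangle_\nu=\langle Lw,w\rangle_\nu+O(f_0^{-3}E^2),$$
and $\langle Lw,w\rangle\ge0$. Moreover
$$\Re\langle Lu,(K-2zg^2+\lambda^2)u\rangle=\bigl\langle Lu,\bigl(-\Delta_g+(g^2-\lambda)^2\bigr)u\bigr\rangle\ge0,$$
because each rotation field in $L$ commutes with the non-negative operator $-\Delta_g+(g^2-\lambda)^2$. The terms with $W-\lambda^2$ and $\Psi$ are $O(EM)$. Therefore
\begin{equation}\label{eq:s3}
-\Re\langle w,Lu\rangle_\mu\ge\tfrac12\|f^{-2}Lu\|_\mu^2-CQ .
\end{equation}

\smallskip\noindent\emph{Step 4.}
Again by \eqref{eq:fact}, $Dw=-bw-f^{-2}Lu-(K-2zg^2+W)u+\Psi$. Since $\Re b>0$ and $\|g^2u\|^2\le\|u\|\,\|Ku\|$, this gives
$$\tau\Re\langle f^2w,Dw\rangle_\mu\le-\tau\Re\langle w,Lu\rangle_\mu+CQ .$$
Together with \eqref{eq:s1} we get
$$4\|f^2w\|_\mu^2-\Re\langle(\alpha-\tau)f^2w,Dw\rangle_\mu-(2-\tau)\Re\langle w,Lu\rangle_\mu\le CQ .$$
By \eqref{eq:s2} the middle term has modulus at most $(4-\delta)\|f^2w\|_\mu^2+CQ$. Using \eqref{eq:s3} we conclude that
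$$\delta\|f^2w\|_\mu^2+\tfrac14\|f^{-2}Lu\|_\mu^2\le CQ .$$
One more use of \eqref{eq:s2} yields $E^2\le CQ$. For large $f_0$ this means $E\le CM$.
\end{proof}

\begin{proposition}\label{prop:radial}
If $0<\beta<4$ and $\beta\le\sigma$, then $w\in X^{1-\beta}$ and $Ku\in X^{3-\beta}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} with $\tau=0$, $\delta=\min\{\beta,4-\beta\}$ and
$$\mu=f^{2\beta-7}\min\{f/2^n,2^n/f\}^\delta .$$
This is allowed, since $\alpha=2\beta-4\pm\delta$ and $|2\beta-4|=4-2\delta$. We have
$$\|v\|_\mu^2\asymp\sum_j2^{-\delta|j-n|}\bigl(2^{(\beta-3)j}[v]_j\bigr)^2 .$$
By \eqref{eq:data} both $f^3\Psi$ and $f^{4-\sigma}u$ lie in $X^{3-\beta}$, so the right-hand side of \eqref{eq:key} is bounded uniformly in $n$. Hence $f^2w$, $Dw$ and $f^{-2}Lu$ lie in $X^{3-\beta}$. By \eqref{eq:fact} and \eqref{eq:W}, so does $(K-2zg^2)u$. Finally $2|z|\,\|g^2u\|\le\frac12\|Ku\|+C\|u\|$, which gives the bound for $Ku$.
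\end{proof}

\subsection{Transversal bounds}

We shall use an elementary interpolation. Suppose that seminorms $s_n$ satisfy $s_n(\psi)\le C2^{-\gamma n}\|f^\gamma\psi\|_\vB$ for both exponents $\gamma=\beta\pm\epsilon$, where $\epsilon>0$. Applying this to each $F_j\psi$ gives
\begin{equation}\label{eq:interp}
\sum_n2^{\beta n}s_n(\psi)\le C\sum_{n,j}2^{-\epsilon|n-j|}2^{(\beta+1/2)j}\|F_j\psi\|_{L^2}\le C\|f^\beta\psi\|_\vB .
\end{equation}

Let $Z$ be a symmetric differential operator in $g$ of order at most two, with polynomial coefficients independent of $f$. Its \emph{current} is
\begin{equation}\label{eq:J}
J_Z=\Re\langle Zu,Du\rangle=(f^2+\lambda)\langle Zu,u\rangle+\Re\langle Zu,w\rangle .
\end{equation}
It vanishes for $f<f_0$, and the equation $Pu=\Psi$ gives
\begin{equation}\label{eq:J'}
J_Z'=\Im\langle Zu,(N+U)u-\Psi\rangle .
\end{equation}

\begin{proposition}\label{prop:trans}
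Let $0<\beta\le\sigma$.
\begin{enumerate}
\item If $\beta<2$ or $\beta=2<\sigma$, then $h\in X^{1-\beta}$.
\item If $\beta<1$ or $\beta=1<\sigma$, then $gu\in X^{-\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $Z=K$, which commutes with $N$. Since $\Im U\le0$,
$$\Im\langle Ku,Uu\rangle\le\|\nabla u\|\,\|(\nabla U)u\| .$$
We have $|\nabla U|\le C(|g|+f^{3-\sigma})$ and $\|gu\|^2\le h\|u\|$. Therefore
$$J_K'\le Ch^{3/2}\|u\|^{1/2}+Cf^{3-\sigma}h\|u\|+\|Ku\|\,\|\Psi\| .$$
Let $m=\sup_n2^{(\beta-1)n}[h]_n$, which is finite because $\Im z>0$. We integrate the last inequality and average \eqref{eq:J} over $[2^n,2^{n+1}]$. By Proposition~\ref{prop:radial},
$$2^{2n}[h]_n^2\le C2^{(4-2\beta)n}+C\sum_{j\le n}\Bigl(m^{3/2}2^{(2-3\beta/2)j}+m2^{(4-\sigma-\beta)j}+2^{(4-\beta)j}[\Psi]_j\Bigr).$$
The right-hand side is at most $C(1+m^{3/2})2^{(4-2\beta)n}$. Indeed, for $\beta<2$ the $j$-th term is at most $C(1+m^{3/2})2^{(4-2\beta)j}$. For $\beta=2<\sigma$ the series converges, since $\Psi\in Y^{-2}$. Thus $m^2\le C(1+m^{3/2})$, and so $m\le C$.

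(2) Take $Z=g^2$, which commutes with $L$. Then $J_Z'\le h(2\|gu\|+\|\Psi\|)$. Now let $m=\sup_n2^{\beta n}[gu]_n$. Using (1) we obtain in the same way
$$2^{2n}[gu]_n^2\le C2^{(2-2\beta)n}+C(1+m)\sum_{j\le n}2^{(1-\beta)j}[h]_j .$$
For $\beta<1$ the sum is at most $C2^{(2-2\beta)n}$ by (1). For $\beta=1<\sigma$ it is bounded, by (1) with exponents $1\pm\epsilon$ and \eqref{eq:interp}. Hence $m^2\le C(1+m)$.
\end{proof}

\subsection{The endpoint}\label{subsec:end}

In this subsection $\beta=\sigma=4$. A direct estimate lets the potential contribute a bounded amount on every dyadic shell, and so loses a logarithm. We avoid the loss by using that $u$ is concentrated in the thin beam $|g|\le f^{1/4}$, which waves of large transversal momentum cross quickly. The next lemma expresses this. Its proof uses a bounded increasing multiplier in the manner of Lavine \cite{La}.

\begin{lemma}\label{lem:smooth}
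Let $\|\psi^*\|_\vB\le1$, $\phi^*=R(\bar z)\psi^*$, $e=f^{(d-2)/2}\phi^*$ and $\vE=1_\vC(|Ke|+f^2|\nabla e|)$. Then
$$[\vE]_j\le C2^{3j},\qquad\bigl[1_{\{|g|\le2^{j/4}\}}\vE\bigr]_j\le C2^{(3-1/8)j}.$$
\end{lemma}

\begin{proof}
We may assume $T=2^j>f_0/2$. Choose $\zeta$ equal to $1$ on $\{T\le f\le2T,\ |g|\le4f\}$ and supported in $\{T/2\le f\le4T,\ |g|\le8f\}$, with $|\partial^\gamma\zeta|\le C_\gamma T^{-2|\gamma|}$. Put $v=\zeta\phi^*$ and
$$\Lambda=(H_0-\lambda)v=\zeta\psi^*+[H_0,\zeta]\phi^*-qv-\ii(\Im z)v .$$
Theorem~\ref{thm:known} gives $\|v\|_{L^2}\le CT^{1/2}$, $\|pv\|_{L^2}\le CT^{3/2}$ and $\|[H_0,\zeta]\phi^*\|_{L^2}\le C$. It also gives $(\Im z)\|\phi^*\|_{L^2}^2\le|\langle\phi^*,\psi^*\rangle_{L^2}|\le C$. Since $|q|\le CT^{-2}$ on the support of $\zeta$, we find $\|\Lambda\|_{L^2}\le C$. Consequently $\Delta v$, and with it every second derivative of $v$, has norm at most $CT^{5/2}$.

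Let $R=T^{5/4}$ and $2\le i\le d$. Write $p_i=p_{y_i}$ and $m=\arctan(y_i/R)$. Then
$$\ii[H_0,mp_i+p_im]=2p_i(\partial_{y_i}m)p_i-\tfrac12(\partial_{y_i}^3m).$$
The expectation of the left-hand side in $v$ is at most $2\|\Lambda\|_{L^2}\|(mp_i+p_im)v\|_{L^2}\le CT^{3/2}$. Hence
$$\|p_iv\|_{L^2(|y|\le4R)}\le C(RT^{3/2})^{1/2}=CT^{3/2-1/8}.$$
Next we pair $(H_0-\lambda)p_iv=p_i\Lambda$ with $\chi(|y|/(2R))^2p_iv$. As $|x|\le CT^2$ on the support of $v$, this yields
$$\|p\,p_iv\|_{L^2(|y|\le2R)}\le CT\|p_iv\|_{L^2(|y|\le4R)}+C\|\Lambda\|_{L^2}\le CT^{5/2-1/8}.$$

Since $\partial_{g_i}=f\partial_{y_i}-g_i\partial_x$, on $\vC\cap\{T\le f\le2T\}$ we have
$$|K\phi^*|+f^2|\nabla\phi^*|\le C\bigl(T^2|p\,p_yv|+T^3|p_yv|+g^2|p_x^2v|+(1+T^2|g|)|pv|+|g|^4|v|\bigr).$$
The $L^2$-norm of the right-hand side over this set is at most $CT^{9/2}$. On the subset $|g|\le T^{1/4}$ we have $|y|\le2R$, and the norm is at most $CT^{9/2-1/8}$. Now use \eqref{eq:norms}.
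\end{proof}

\begin{proposition}\label{prop:end}
If $\beta=\sigma=4$, then $w\in X^{-3}$.
\end{proposition}

\begin{proof}
We first prove $Ku\in X^{-1}$ by duality. Let $\Phi\in\Cc(\vC')$ be supported in $\{2^n<f<2^{n+1}\}$ with $[\Phi]_n\le1$. We have to show that $|\int\langle\Phi,Ku\rangle\dd f|\le C$.

Define $\psi^*$ by $4rf^{(d-2)/2}\psi^*=\Phi$. Then $\|\psi^*\|_\vB\le C$ by \eqref{eq:norms}. Let $e$ and $\vE$ be as in Lemma~\ref{lem:smooth}, so that $(D^2+N+\bar U+4rq_2)e=\Phi$ on $\vC'$. Since $K$ commutes with $D^2+N$,
$$\int\langle\Phi,Ku\rangle\dd f=\int\Bigl(\langle Ke,\Psi\rangle+\langle4rq_2e,Ku\rangle+\langle\bar Ue,Ku\rangle-\langle Ke,Uu\rangle\Bigr)\dd f .$$
The last two terms together equal
$$-4z\langle e,(2g\cdot\nabla+d-1)u\rangle+\langle e\nabla V,\nabla u\rangle-\langle\nabla e,u\nabla V\rangle .$$
On $\vC$ we have $|4rq_2|\le Cf^{-3}$ and $|\nabla V|\le Cf^{-1}$. Moreover $\|\nabla u\|^2\le\langle u,Ku\rangle$ and $\||g|\nabla u\|^2\le\Re\langle g^2u,Ku\rangle+(d-1)\|u\|^2$. Thus
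$$\Bigl|\int\langle\Phi,Ku\rangle\dd f\Bigr|\le C\int\Bigl(\|1_\vC e\|\bigl(\|Ku\|+\|u\|\bigr)+\|\vE\|\,\|\Psi_0\|+f^{-3}\langle\vE,|u|\rangle\Bigr)\dd f .$$

The first term has bounded integral, because $1_\vC e\in X^{-1}$, and $Ku\in X^{-1/2}$ by Proposition~\ref{prop:radial} with exponent $7/2$. So does the second, because $\vE\in X^3$ and $\Psi_0\in Y^{-4}$. For the third we split the $j$-th shell at $|g|=2^{j/4}$. Proposition~\ref{prop:trans} with exponent $2$ gives $h\in X^{-1}$, and $\|1_{\{|g|>2^{j/4}\}}u\|\le2^{-j/2}h$. By Lemma~\ref{lem:smooth} the shell contributes at most
$$C2^{-2j}\bigl(2^{(3-1/8)j}2^{-j}+2^{3j}2^{-3j/2}\bigr)\le C2^{-j/8}.$$
This is summable, and therefore $Ku\in X^{-1}$.

Now apply Lemma~\ref{lem:key} with $\tau=3/2$, $\delta=1/2$ and $\mu=f\min\{f/2^n,2^n/f\}$, for which $\alpha\in\{3,5\}$. Since $f^3\Psi$, $u$ and $Ku$ all lie in $X^{-1}$, the right-hand side of \eqref{eq:key} is bounded uniformly in $n$. Hence $f^2w\in X^{-1}$.
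\end{proof}

\subsection{Proof of the bounds, and an application}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta=0$ and $z\in I_+$ the bound is contained in Theorem~\ref{thm:known}(1). For $\beta>0$, Propositions~\ref{prop:radial}, \ref{prop:trans} and \ref{prop:end} give \eqref{eq:goal}. Hence \eqref{eq:main} holds for $z\in I_+$ and compactly supported $\psi$. By Theorem~\ref{thm:known}(2) we can let $z\to\lambda+\ii0$ on each dyadic shell. Compactly supported functions are dense in $f^{-\beta}\vB$, so \eqref{eq:main} holds in general. The last assertion follows from \eqref{eq:interp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Inner products in this proof are those of $L^2(\R^d)$. Let $z_1,z_2\in I_+$ and $\|f^\epsilon\psi_j\|_\vB\le1$, and put $\phi_1=R(z_1)\psi_1$, $\phi_2=R(\bar z_2)\psi_2$. By Theorem~\ref{thm:main} and \eqref{eq:a-1}, the functions $f^\epsilon(A-1)\phi_1$ and $f^\epsilon(A+1)\phi_2$ are bounded in $\vB^*$. Inserting $\chi_n$ into $\langle\psi_2,\phi_1\rangle-\langle\phi_2,\psi_1\rangle$, we get
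$$\langle\psi_2,(R(z_1)-R(z_2))\psi_1\rangle=\langle\phi_2,[H,\chi_n]\phi_1\rangle+(z_1-z_2)\langle\phi_2,\chi_n\phi_1\rangle+O(2^{-\epsilon n}).$$
We now use the identities
$$2\ii[H,\chi_n]=(A+1)\chi_n'+\chi_n'(A-1),\qquad2\chi_n=(A+1)\chi_n-\chi_n(A-1)-[A,\chi_n].$$
They bound the right-hand side by $C2^{-\epsilon n}+C|z_1-z_2|2^{(1-\epsilon)n}$. It remains to take $2^n\asymp|z_1-z_2|^{-1}$.
\end{proof}

\section{Optimality}\label{sec:opt}

We now prove Theorem~\ref{thm:opt}. Here $z=\lambda+\ii0$, and constants may depend on $\psi$. The bounds \eqref{eq:data} and \eqref{eq:goal} remain valid in this limit. So do the local identities \eqref{eq:darboux}, \eqref{eq:J} and \eqref{eq:J'}.

\subsection{Transversal observables}

The obstruction in this case is a classical drift, which we detect through the currents $J_Z$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(1)]
If $\sigma>k$, take $q=0$. If $\sigma\le k$, take
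$$q=q_1=-(1-\chi_1)f^{2-\sigma}y_2/(2r),\quad\text{so that}\quad V=-2f^{3-\sigma}g_2\ \text{ for }f\ge4 .$$
Then $|q|\le f^{-\sigma}r$ and $|\partial q|\le Cf^{-\sigma}$, and $q$ is bounded wherever $f$ is. So Condition~\ref{cond} holds. In both cases $\Psi=\Psi_0\in Y^{-4}$. By Lemma~\ref{lem:forb} with $\beta=4$ the set $\Omega$ is negligible, and it suffices to bound $[gu]_n$ and $[\nabla u]_n$ from below.

\smallskip\noindent\emph{Step 1.}
Fix $0\ne\psi\in\Cc(\R^d)$. By Stone's formula and Theorem~\ref{thm:known} there is $\lambda$ with $J:=2\Im\langle\psi,\phi\rangle_{L^2}>0$. For large $n$, Green's formula and Lemma~\ref{lem:forb} give
$$J=-\Re\langle p^f\phi,\chi_n'\phi\rangle_{L^2}=-\int\chi_n'J_1\dd f+o(1),$$
where $J_1$ is the current of $Z=1$. Since $J_1'=-\Im\langle u,\Psi\rangle$, it follows that $J_1=J+O(f^{-4})$.

Write $O^*(f^s)$ for a function whose modulus has mean $O(2^{sn})$ on $[2^n,2^{n+1}]$, and let $\epsilon=\min\{\sigma,2\}/10$. By \eqref{eq:J} and \eqref{eq:goal},
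\begin{equation}\label{eq:mass}
f^2\|u\|^2=J+O^*(f^{-\epsilon}).
\end{equation}

For $q=0$ we have $gu,\nabla u\in X^{-1}$. The uncertainty inequality $(d-1)\|u\|^2\le2\|gu\|\,\|\nabla u\|$ and \eqref{eq:mass} then give $[gu]_n\ge c2^{-n}$ and $[\nabla u]_n\ge c2^{-n}$ for large $n$. This settles the case $\sigma>k$.

\smallskip\noindent\emph{Step 2.}
Consider the second potential, so $\sigma\le2$. By \eqref{eq:goal} we have $h,w\in X^{1-\sigma+\epsilon}$ and $gu\in X^{-2\epsilon}$. Take $Z=D_2:=-\ii\partial_{g_2}$ in \eqref{eq:J'}. On $\vC$ we have $-\frac12\partial_{g_2}V=f^{3-\sigma}$ and $|\nabla\vG|\le Cf^{-1}$. Therefore
\begin{align*}
J_{D_2}'&=f^{3-\sigma}\|u\|^2+O\bigl(f^{-1}h^2+\|gu\|(h+\|u\|)+h\|\Psi\|\bigr)\\
&=Jf^{1-\sigma}+O^*(f^{1-\sigma-\epsilon}).
\end{align*}
Since $|J_{D_2}|\le\|\nabla u\|\,\|Du\|$ and $Du\in X^1$, we obtain for large $n$
$$[\nabla u]_n\ge c2^{-n}\int_1^{2^n}t^{1-\sigma}\dd t .$$
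This is the assertion for $k=2$, including the factor $n$ at $\sigma=2$.

\smallskip\noindent\emph{Step 3.}
Let $\sigma\le1$ and take $Z=g_2$. By \eqref{eq:J} we have $(f^2+\lambda)\langle u,D_2u\rangle=J_{D_2}+O(h\|w\|)$. Hence \eqref{eq:J'} and Step~2 give
$$J_{g_2}'=\langle u,D_2u\rangle+O\bigl(f^{-2}h^2+\|gu\|\,\|\Psi\|\bigr)=\frac J{2-\sigma}f^{-\sigma}+O^*(f^{-\sigma-\epsilon}).$$
As $|J_{g_2}|\le\|gu\|\,\|Du\|$, we get $[gu]_n\ge c2^{-n}\int_1^{2^n}t^{-\sigma}\dd t$ for large $n$. This is the assertion for $k=1$.
\end{proof}

\subsection{Arbitrary phases}

In this subsection $\lambda=0$ and $q=q_2$, so $V=0$. Let $v_0=f^{-1}\ee^{\ii f^3/3}$, which solves $(D-b)v_0=0$. We need the asymptotic profile of $u$. The following lemma is a simple version of results in \cite{AIIS2}, and we include a proof.

\begin{lemma}\label{lem:profile}
There is a bounded linear map $\vB\ni\psi\mapsto\xi\in L^2(\R^{d-1})$ such that $[u/v_0-\xi]_n\to0$. The image of $\Cc(\R^d)$ is dense.
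\end{lemma}

\begin{proof}
If $q=0$ and $\psi$ has compact support, then $D(u/v_0)=w/v_0\in X^{-2}$ is integrable in $f$. So $u/v_0$ has a limit $\xi$. The bound $[u/v_0]_n\le C\|\psi\|_\vB$ extends the first assertion to all $\psi\in\vB$. For general $q=q_2$ it follows by writing $\phi=(H_0-\ii0)^{-1}(\psi-q\phi)$, since $q$ maps $\vB^*$ into $\vB$.

Given $\xi\in\Cc(\R^{d-1})$, define $\phi$ by $\hat\phi=(1-\chi_1)v_0\xi$. By \eqref{eq:fact} and \eqref{eq:norms} we have $\psi:=H\phi\in\vB$. Moreover $\phi\in\vB^*$ and $(A-1)\phi\in\vB_0^*$. Theorem~\ref{thm:known}(3) shows that $\xi$ is the profile of $\psi$. Thus the map has dense range, and $\Cc(\R^d)$ is dense in $\vB$.
\end{proof}

Fix $0\le\eta\in\Cc((1,2))$ with $\int\eta=1$, and let $T$ run through the numbers $2^{m^2}$, $m\ge2$. For $\sigma\ge4$ we take $q=0$. For $\sigma<4$ we take
\begin{equation}\label{eq:q}
q=\frac1{2r}\sum_TT^{1-\sigma}\eta(f/T)\cos\bigl(\varphi_T-\tfrac13f^3\bigr);\quad
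\varphi_T=-\tfrac13f^3-\frac{T^2}{2f}+Tg_2 .
\end{equation}
Then $|q|\le Cf^{-1-\sigma}$ and $|\partial q|\le Cf^{-\sigma}$. Each term acts as a slightly tilted mirror. It reflects a small part of the outgoing wave and displaces it sideways, and no multiplication operator can imitate such a displacement.

Below we regard functions as functions of $(s,g)\in(0,\infty)\times\R^{d-1}$ through $f=Ts$, and we let $T\to\infty$. On a fixed compact set of $(s,g)$ we have, for large $T$, that $\kappa=1$, $\psi=0$, and only one term of \eqref{eq:q} is present. By Lemma~\ref{lem:profile}, $u/v_0\to\xi$ in $L^2_{\rm loc}$.

\begin{lemma}\label{lem:mirror}
Let $\sigma<4$, let $q$ be given by \eqref{eq:q}, and let $\psi\in\Cc(\R^d)$. Then $\omega_T=T^{\sigma-1}\ee^{-\ii\varphi_T}w$ converges weakly in $L^2_{\rm loc}$ to
$$(S\xi)(s,g)=\ii s\int_s^\infty t^{-2}\eta(t)\,\xi\bigl(g_2+t^{-1}-s^{-1},g_3,\dots,g_d\bigr)\dd t .$$
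\end{lemma}

\begin{proof}
Since $w\in X^{1-\sigma}$, the sequence $\omega_T$ is bounded in $L^2_{\rm loc}$, and any weak limit point $\omega$ obeys
\begin{equation}\label{eq:omega}
R^{-1}\int_R^{2R}\|\omega/s\|^2\dd s\le CR^{-2\sigma}\quad\text{for }R>0 .
\end{equation}
We multiply \eqref{eq:darboux} by $T^{\sigma-2}\ee^{-\ii\varphi_T}$ and pass to the limit in the sense of distributions. From $\varphi_T'^2+T^2-f^4=1/(4s^4)$ we compute
$$\ee^{-\ii\varphi_T}(P-2\ii b')\ee^{\ii\varphi_T}=2\ii T\bigl(s^2\partial_s-s-\partial_{g_2}\bigr)+O(1).$$
Here $O(1)$ is a differential operator in $(s,g)$ whose coefficients, and all their derivatives, are locally bounded uniformly in $T$.

The term with $f^{-3}Lu$ is $O(T^{\sigma-4})$ as a distribution. To see this, move $L$ onto the test function and $\ee^{-\ii\varphi_T}$, and use $u\in X^{-1}$. The term with $W'u$ is $O(T^{\sigma-6})$. Finally $\Psi=-4rqu$ on compact sets, so the Riemann--Lebesgue lemma in $g_2$ gives
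$$T^\sigma\ee^{-\ii\varphi_T}\Psi=-s^{-1}\eta(s)\bigl(1+\ee^{2\ii(f^3/3-\varphi_T)}\bigr)u/v_0\rightharpoonup-s^{-1}\eta(s)\xi .$$
The operator acting on this function is $T^{-2}(D+\varphi_T'-b)$, which tends to $-2s^2$. Altogether
$$(\partial_s-s^{-2}\partial_{g_2})(\omega/s)=-\ii s^{-2}\eta(s)\xi .$$
Hence $\|\omega/s\|$ is constant for $s>2$, and it vanishes there by \eqref{eq:omega}. Integration along characteristics gives $\omega=S\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(2)]
Let $\beta=\min\{4,\sigma\}$. Suppose that some $\tilde a$ satisfies $f^\beta(A-\tilde a)R(0+\ii0)\psi\in\vB_0^*$ for all $\psi\in\Cc(\R^d)$. Take $\psi_1,\psi_2\in\Cc(\R^d)$, with associated functions $u_j$, $w_j$ and $\xi_j$. The phase cancels in the Wronskian
$$\vW=u_2w_1-u_1w_2=u_2(D-2r\tilde a)u_1-u_1(D-2r\tilde a)u_2 .$$
Therefore our assumption, \eqref{eq:norms} and $u_j\in X^{-1}$ imply
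\begin{equation}\label{eq:wr}
T^\beta\vW\to0\quad\text{in }L^1_{\rm loc}(\mathrm ds\dd g).
\end{equation}

\smallskip\noindent\emph{The case $\sigma<4$.}
Multiply \eqref{eq:wr} by $s\ee^{-\ii f^3/3-\ii\varphi_T}$. The functions $u_j/v_0$ converge strongly, so Lemma~\ref{lem:mirror} gives
$$\xi_2\,S\xi_1=\xi_1\,S\xi_2 .$$
By Lemma~\ref{lem:profile} and continuity this holds for all $\xi_1,\xi_2\in L^2(\R^{d-1})$. Take $\xi_1=1_{\{g_2<0\}}\ee^{-g^2}$ and $\xi_2=1_{\{g_2>0\}}\ee^{-g^2}$. On $\{s<1/2,\ 0<g_2<1\}$ the right-hand side vanishes and the left-hand side does not, which is a contradiction.

\smallskip\noindent\emph{The case $\sigma\ge4$.}
Now $q=0$. Wherever $Pu_1=Pu_2=0$ we have
$$D\vW=\nabla\cdot\vG(u_2\nabla u_1-u_1\nabla u_2).$$
Multiply by $v_0^{-2}\eta(s)\zeta(g)$ with $\zeta\in\Cc(\R^{d-1})$, and integrate in $(s,g)$. Since $D(v_0^{-2}\eta)=O(T^4)$, the left-hand side tends to $0$ by \eqref{eq:wr}. On the right, $\vG$ tends to the identity matrix. Moreover $\nabla u_j\in X^{-1}$, so $\xi_j\in H^1$ and $\nabla u_j/v_0\rightharpoonup\nabla\xi_j$. Hence
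$$0=\int\nabla\zeta\cdot(\xi_2\nabla\xi_1-\xi_1\nabla\xi_2)\dd g=\int\xi_2\,(2\nabla\zeta\cdot\nabla\xi_1+\xi_1\Delta_g\zeta)\dd g .$$
The profiles $\xi_2$ are dense, so $2\nabla\zeta\cdot\nabla\xi_1+\xi_1\Delta_g\zeta=0$ for every $\zeta$. Choosing $\zeta=g_2$ on large balls we find $\partial_{g_2}\xi_1=0$, and thus $\xi_1=0$. This contradicts the density in Lemma~\ref{lem:profile}.
\end{proof}

\begin{thebibliography}{AIIS2}

\bibitem[AIIS1]{AIIS1}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted,
\emph{Spectral theory for $1$-body Stark operators},
J. Differential Equations \textbf{268} (2020), 5179--5206.
Statements are numbered as in arXiv:1905.03982.

\bibitem[AIIS2]{AIIS2}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted,
\emph{Stationary scattering theory for $1$-body Stark operators, I},
Pure Appl.\ Funct.\ Anal.\ \textbf{7} (2022), 825--861.
Statements are numbered as in arXiv:1905.03539.

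\bibitem[AH]{AH}
J.~E.~Avron, I.~W.~Herbst,
\emph{Spectral and scattering theory of Schr\"odinger operators related to the Stark effect},
Comm.\ Math.\ Phys.\ \textbf{52} (1977), 239--254.

\bibitem[De]{De}
P.~A.~Deift,
\emph{Applications of a commutation formula},
Duke Math.\ J. \textbf{45} (1978), 267--310.

\bibitem[He]{He}
I.~W.~Herbst,
\emph{Unitary equivalence of Stark Hamiltonians},
Math.\ Z. \textbf{155} (1977), 55--70.

\bibitem[HS]{HS}
I.~Herbst, E.~Skibsted,
\emph{Time-dependent approach to radiation conditions},
Duke Math.\ J. \textbf{64} (1991), 119--147.

\bibitem[IS1]{IS1}
K.~Ito, E.~Skibsted,
\emph{Radiation condition bounds on manifolds with ends},
J. Funct.\ Anal.\ \textbf{278} (2020), 108449.

\bibitem[IS2]{IS2}
K.~Ito, E.~Skibsted,
\emph{Stationary scattering theory for $1$-body Stark operators, II},
arXiv:2012.08260.

\bibitem[IS3]{IS3}
K.~Ito, E.~Skibsted,
\emph{Scattering theory for $C^2$ long-range potentials},
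arXiv:2408.02979.

\bibitem[La]{La}
R.~B.~Lavine,
\emph{Absolute continuity of Hamiltonian operators with repulsive potential},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{22} (1969), 55--60.

\bibitem[Ti]{Ti}
E.~C.~Titchmarsh,
\emph{Eigenfunction expansions associated with second-order differential equations, Vol.~2},
Clarendon Press, Oxford, 1958.

\bibitem[Ya]{Ya}
K.~Yajima,
\emph{Spectral and scattering theory for Schr\"odinger operators with Stark effect},
J. Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ \textbf{26} (1979), 377--390.

\end{thebibliography}
\end{document}
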